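\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sG}{\mathsf G}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\sv}{\mathsf v}
\newcommand{\be}{\mathbf e}
\newcommand{\Leb}{\mathscr L^1}
\newcommand{\Hau}{\mathscr H^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maindefinition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Stability of vanishing-viscosity limits]{Singular vanishing-viscosity limits of gradient flows:\\ generic stability and robust non-uniqueness}
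\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask what vanishing viscosity selects among the evolutions of critical points of a nonconvex energy under a time-dependent load. The energy is semiconvex and satisfies a G\aa rding inequality. It may be nonsmooth and defined on an infinite-dimensional space, and nothing is assumed about its critical points. For almost every load, we prove that the viscous solutions are compact and that their limits dissipate energy only at countably many times. Moreover, once an exponentially thin set of viscosities is discarded, every limit is a \emph{strict local minimizer} of the energy at almost every time. Uniqueness, in contrast, is not generic: we construct a $\mathrm C^\infty$ energy on $\R^3$ whose viscous solutions have \emph{no limit}, for all loads and initial data in open sets. The same example shows that the thin set of viscosities cannot be dispensed with.
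\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior, as $\eps\downarrow0$, of the solutions $u_\eps$ to
\begin{equation}\label{flow}
\eps u'(t)+\partial E(u(t))\ni \ell(t)\quad\text{in $H$, for a.a. }t\in(0,T),\qquad u(0)=u_0 .
\end{equation}
This is the gradient flow, in a Hilbert space $H$, of the energy $\cE_t(u):=E(u)-\la \ell(t),u\ra$. The stored energy $E$ is \emph{nonconvex} and possibly \emph{nonsmooth}. The formal limit
\begin{equation}\label{limit}
\partial E(u(t))\ni\ell(t)
\end{equation}
usually has many solutions, and viscosity is introduced in order to choose among them.

\head{Preliminary considerations.}
The chosen evolution is expected to rest in a well of $\cE_t$ until that well disappears, and then to fall into another one. This picture raises three questions.
\begin{itemize}
\item[(Q1)] Do the curves $u_\eps$ converge, up to subsequences, to a solution of \eqref{limit} that dissipates energy only by jumps?
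\item[(Q2)] Does the limit consist of \emph{local minimizers}, rather than mere critical points?
\item[(Q3)] Does the \emph{whole} family $(u_\eps)_\eps$ converge?
\end{itemize}
Each of them can have a negative answer for special loads, typically because of a symmetry. Since the stored energy describes the material and is given, the natural problem is to answer them for an \emph{arbitrary} $E$ and a \emph{typical} load.

\head{Results in the literature.}
Zanini \cite{Zanini} answered all three questions positively for $\mathrm C^3$ energies in finite dimension. She assumed the transversality conditions, and also that the orbit leaving a fold ends at a nondegenerate local minimizer. The transversality conditions can be enforced by quadratic perturbations of the energy \cite{ARS15}.

Agostiniani and Rossi \cite{AR} treated (Q1) by variational methods, for energies with isolated critical points, and introduced the notions of \emph{Dissipative} and \emph{Balanced Viscosity} solution to \eqref{limit}. With Savar\'e \cite{ARS26}, they recently extended the theory to semiconvex energies in Hilbert spaces. There (Q1) is answered positively if the critical set is countably $\Hau$-rectifiable, and this condition is shown to be generic for $\mathrm C^3$ energies with Fredholm differential. For the double-obstacle energy on large domains they exhibit a regime in which their hypotheses for (Q1) fail. A different construction of balanced evolutions is given in \cite{AFKS}.

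These solution concepts only involve first-order conditions, and they allow the evolution to rest on a saddle. Viscous limits can indeed do so, as the delayed loss of stability studied in \cite{SS} shows. We know of no answer to (Q2) for a general energy, even a smooth one in finite dimension.

\head{Our results.}
In \textbf{Theorem \ref{th:1}} we prove that (Q1) and (Q2) have a positive answer for \emph{every} coercive energy satisfying a G\aa rding inequality and for \emph{almost every} load. In (Q2) the viscosity has to avoid an exponentially thin set. ``Almost every'' is meant in the sense of prevalence \cite{HSY}: the conclusion holds almost surely once a fixed, arbitrarily small random imperfection is added to any given load. The imperfection does not depend on $\eps$. It belongs to $W^{1,p}$ for all $p<\infty$, and it can be taken of class $\mathrm C^\infty$ when $E$ is of class $\mathrm C^2$.

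In \textbf{Theorem \ref{th:2}} we prove that the answer to (Q3) is negative on an \emph{open} set of loads and initial data, for a $\mathrm C^\infty$ energy on $\R^3$. For each of these loads there is also a sequence of viscosities along which (Q2) fails.

The proof of Theorem \ref{th:1} does not try to exclude jumps that land on a saddle. It could not, because in Theorem \ref{th:2} they occur for all loads in an open set. It rests instead on \emph{causality}. To remain near a saddle, a solution must have an unstable component that matches the \emph{future} of the load, whereas it only knows the past. Hence every small random variation of the load on the time scale $\eps$ expels it with positive probability. Each expulsion dissipates a definite amount of energy, so only boundedly many can occur. To run this argument without smoothness we use the dual variable, in which a.e.\ differentiability is available.

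That randomness drives a system away from unstable states is a classical idea, cf.\ \cite{Pemantle} for stochastic approximation and \cite{BG} for slow passage through a bifurcation. It is combined with generic linear perturbations in \cite{DDJ}, for tame nonsmooth optimization. Our treatment of (Q1) follows the rectifiability mechanism of \cite{ARS26}; the new point there is that its hypothesis is generic without smoothness. Saddle connections that persist in a restricted class of perturbations were found, in another setting, in \cite{Polacik}.

\head{Plan of the paper.}
Section \ref{s:2} contains the assumptions and the two theorems. In Section \ref{s:3} we study the critical points for generic loads and settle (Q1). Section \ref{s:4} provides the key estimate near an unstable critical point. The theorems are proved in Section \ref{s:5}, and Section \ref{s:6} discusses applications and limitations.

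\section{Main results}\label{s:2}

Throughout, $V\subset H$ are separable Hilbert spaces with dense and compact embedding; finite dimension is allowed. Their norms are $\|\cdot\|$ and $|\cdot|$, and $\la\cdot,\cdot\ra$ denotes both the scalar product of $H$ and the duality of $V^*$ with $V$. We fix an orthonormal basis $(f_i)_i$ of $H$ that is orthogonal in $V$. The letters $c,C$ denote positive constants that may change from line to line.

\head{Basic conditions on $E$.}
The functional $E:H\to(-\infty,+\infty]$ is proper, lower semicontinuous, equal to $+\infty$ outside $V$, and satisfies
\begin{align}
&E(u)\ge c\|u\|^2-C\quad\text{for all }u\in V,\tag{$\mathrm E_0$}\label{E0}\\
&u\mapsto E(u)+\tfrac\Lambda2|u|^2-\kappa\|u\|^2\ \text{ is convex on $V$, for some }\Lambda,\kappa>0.\tag{$\mathrm E_1$}\label{E1}
\end{align}
By compactness we can fix $N\geq1$ such that the orthogonal projection $P$ onto $\mathrm{span}\{f_1,\dots,f_N\}$ fulfills $\Lambda|u-Pu|^2\le\kappa\|u\|^2$. We set
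\[
\Phi(u):=E(u)+\tfrac\Lambda2|Pu|^2,\qquad E^b(u):=E(u)-\la b,u\ra\quad\text{for }b\in H .
\]
Then $\Phi-\frac\kappa2\|\cdot\|^2$ is convex, and $\partial E=\partial\Phi-\Lambda P$, where $\partial\Phi$ is the convex subdifferential in $H$. A point $u$ is \emph{critical} for $E^b$ if $b\in\partial E(u)$.

Let $\ell\in W^{1,1}(0,T;H)$ and $E(u_0)<\infty$. By \cite[Ch.\ III]{Brezis}, problem \eqref{flow} has a unique solution $u_\eps\in H^1(0,T;H)$. The function $E(u_\eps)$ is absolutely continuous and obeys the chain rule, so that
\begin{equation}\label{enid}
\int_0^t\eps|u_\eps'|^2\dd r+\cE_t(u_\eps(t))=\cE_0(u_0)-\int_0^t\la\ell',u_\eps\ra\dd r .
\end{equation}
Together with \eqref{E0}, this yields
\begin{equation}\label{apriori}
\sup_{[0,T]}\big(\|u_\eps\|+|E(u_\eps)|\big)+\int_0^T\eps|u_\eps'|^2\dd t\le C,
\end{equation}
where $C$ depends on the load only through a bound for $\|\ell\|_{W^{1,1}}$.

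\head{Solution concepts.}

\begin{maindefinition}[Balanced evolution]
A bounded curve $u:[0,T]\to H$ is a \emph{balanced evolution} if there exist a countable set $J\subset[0,T]$ and a finite positive measure $\mu$ \emph{concentrated on $J$} with the following property. At every $t\notin J$ the curve $u$ is continuous, $u(t)$ is critical for $\cE_t$, and
\begin{equation}\label{balance}
\mu([0,t])+\cE_t(u(t))=\cE_0(u(0))-\int_0^t\la\ell',u\ra\dd r .
\end{equation}
\end{maindefinition}

The atomic character of $\mu$ is what distinguishes Balanced from Dissipative Viscosity solutions in \cite{AR,ARS26}. We shall not revisit the description of the individual jumps given in those papers.

\begin{maindefinition}[Stable evolution]
Given $r>0$, a point $u$ with $E(u)<\infty$ is \emph{$r$-stable} for $E^b$ if
\[
E^b(v)\ge E^b(u)+r\|v-u\|^2\qquad\text{for all $v\in V$ with }|v-u|<r .
\]
A balanced evolution $u$ is \emph{stable} if, for a.a.\ $t$, the point $u(t)$ is $r$-stable for $\cE_t$ for some $r=r(t)>0$.
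\end{maindefinition}

By lower semicontinuity, for fixed $r$ the pairs $(b,u)$ such that $u$ is $r$-stable for $E^b$ form a closed subset of $H\times H$.

\head{Random imperfections.}
For $j\in\N$ let $n_j:=\lceil2^{j/4}\rceil$, and divide $[0,T]$ into $n_j$ \emph{cells} of length $d_j:=T/n_j$. Fix $j_0$ such that $2^{-j}\le d_j/12$ for all $j\ge j_0$. Fix also a nonzero $\varphi\in \mathrm C_c^\infty(0,1)$ with $\varphi\ge0$ and $|\varphi'|\le1$. We take the following independent random variables:
\begin{itemize}
\item $h=\sum_ic_ig_if_i$, with independent standard Gaussians $g_i$ and square summable $c_i>0$;
\item for $j\ge j_0$ and $1\le i\le n_j$, a time $\tau_{ji}$, uniform in the middle third of the $i$-th cell;
\item for the same $j$ and $i$, a direction $\sv_{ji}$, uniform in $\mathcal V:=\{\pm f_1,\dots,\pm f_N\}$.
\end{itemize}
Given amplitudes $0<a_j\le 2^{-j}$, the \emph{imperfection} is
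\begin{equation}\label{xi}
\xi(t):=h+\sum_{j\ge j_0}\xi_j(t),\qquad \xi_j(t):=a_j\sum_{i=1}^{n_j}\sv_{ji}\,\varphi\big(2^j(t-\tau_{ji})\big).
\end{equation}
Each $\xi_j$ is $1$-Lipschitz and vanishes outside a set of measure at most $n_j2^{-j}$. Hence the series converges in $W^{1,p}$ for all $p<\infty$, with a deterministic bound. If $a_j=2^{-j^2}$, it converges in $\mathrm C^\infty$. The imperfection is as small as we wish if $j_0$ is large and the $c_i$ are small.

\head{Generic stability.}

\begin{maintheorem}\label{th:1}
Assume \eqref{E0}--\eqref{E1}. Let $\ell_0\in W^{1,1}(0,T;H)$ and $E(u_0)<\infty$. Consider \eqref{flow} with the load $\ell=\ell_0+\xi$, in either of the following cases:
\[
\text{\rm(a)}\quad a_j=2^{-j};\qquad\qquad\text{\rm(b)}\quad E\in\mathrm C^2(V)\ \text{ and }\ a_j=2^{-j^2}.
\]
Then there is a random set $\cN\subset(0,1)$, with $\PP(\eps\in\cN)\le\exp(-\eps^{-1/10})$ for every $\eps$, such that almost surely the following hold.
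\begin{enumerate}
\item Every null sequence $(\eps_n)_n$ has a subsequence along which $u_{\eps_n}(t)\to u(t)$ in $H$ for all $t\in[0,T]$, and $u$ is a balanced evolution.
\item If $\eps_n\notin\cN$ for all large $n$, every such limit $u$ is stable.
\item $\Leb(\cN\cap(0,\delta))=O(\exp(-\delta^{-1/10}))$ as $\delta\downarrow0$.
\end{enumerate}
\end{maintheorem}

By the Borel--Cantelli Lemma, a prescribed sequence such as $\eps_n=1/n$ almost surely meets $\cN$ only finitely often. Thus \emph{all} of its subsequential limits are stable.

\head{Robust non-uniqueness.}

\begin{maintheorem}\label{th:2}
Let $V=H=\R^3$ and $T=2$. There exist $E\in\mathrm C^\infty(\R^3)$, equal to $|u|^2$ outside a ball, nonempty open sets $\mathcal L\subset\mathrm C^1([0,2];\R^3)$ and $\mathcal O\subset\R^3$, disjoint compact sets $K_1,K_2\subset \R^3$, and a sequence $\eps_k\downarrow0$, such that for every $\ell\in\mathcal L$ and $u_0\in\mathcal O$ the following hold.
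\begin{enumerate}
\item For all large $k$, all $\eps\in[\eps_k^2,\eps_k]$ and all $t\in[\frac32,2]$, the point $u_\eps(t)$ lies in $K_1$ if $k$ is odd, and in $K_2$ if $k$ is even. In particular, $u_\eps(t)$ has no limit as $\eps\downarrow0$.
\item There is a null sequence $(\tilde\eps_k)_k$ such that, for every $t\in[\frac32,2]$, no cluster point of $(u_{\tilde\eps_k}(t))_k$ is a local minimizer of $\cE_t$.
\end{enumerate}
\end{maintheorem}

Part (1) shows that convergence cannot be restored by perturbing the data slightly, nor by discarding a thin set of viscosities. Part (2) shows that $\cN$ cannot be omitted from Theorem \ref{th:1}.

\section{Critical points and compactness for generic loads}\label{s:3}

The map $\sG:=(\partial\Phi)^{-1}=\nabla\Phi^*$ is defined on all of $H$. By strong convexity,
\begin{equation}\label{lip}
\kappa\|\sG(y)-\sG(y')\|\le\|y-y'\|_{V^*}\le C|y-y'| .
\end{equation}
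Set $\sF(y):=y-\Lambda P\sG(y)$. The relations $u=\sG(y)$ and $y=b+\Lambda Pu$ give a bijection between the critical points $u$ of $E^b$ and the solutions $y$ of $\sF(y)=b$. Likewise, along a solution of \eqref{flow} the \emph{dual variable} $y:=\ell+\Lambda Pu-\eps u'$ fulfills
\begin{equation}\label{dual}
u=\sG(y),\qquad \sF(y)=\ell-\eps u'\qquad\text{a.e.\ in time}.
\end{equation}

We call $b\in H$ \emph{regular} if, at every $y\in\sF^{-1}(b)$, the map $\sG:H\to H$ is Fr\'echet differentiable and $1$ is not an eigenvalue of $\Lambda P\sK P$, where $\sK:=\mathrm D\sG(y)$. The operator $\sK$ is symmetric and nonnegative, being the Hessian of $\Phi^*$. The eigenvalue condition means that $\mathrm D\sF(y)=I-\Lambda P\sK$ is invertible.

\begin{lemma}\label{l:regular}
For every $a\in H$, the vector $a+h$ is almost surely regular.
\end{lemma}

\begin{proof}
A Lipschitz map between separable Hilbert spaces is G\^ateaux differentiable outside a Borel set that is null for every translate of every nondegenerate Gaussian measure \cite{Phelps}. Let $\mathcal B$ be such a set for $\sG$. By \eqref{lip}, the difference quotients of $\sG$ at a point are equi-Lipschitz for the norm of $V^*$, in which the unit ball of $H$ is totally bounded. Their pointwise convergence is therefore uniform on that ball. Thus $\sG$ is Fr\'echet differentiable outside $\mathcal B$.

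The law of $a+h$ is the product of a measure equivalent to Lebesgue measure on $PH$ and of the law of $q:=(I-P)(a+h)$. For almost every $q$, the set $\mathcal B\cap(q+PH)$ is therefore Lebesgue null. Now $\sF$ is a Lipschitz map of $q+PH$ into itself, with differential $I-\Lambda P\sK P$ outside $\mathcal B$. By the area formula, it maps both $\mathcal B\cap(q+PH)$ and the set where this differential is singular onto null sets. We conclude by Fubini's Theorem.
\end{proof}

\begin{lemma}\label{l:dichotomy}
Let $b$ be regular, $y_*\in\sF^{-1}(b)$, $u_*:=\sG(y_*)$ and $\sK:=\mathrm D\sG(y_*)$. Then either $u_*$ is $r$-stable for $E^b$ for some $r>0$, or there exist $\alpha>0$ and $e\in V$ such that
\begin{equation}\label{eigen}
Pe\ne0,\qquad e=\sK\tilde e,\quad\text{where }\tilde e:=\Lambda Pe-\alpha e .
\end{equation}
\end{lemma}

\begin{proof}
Let $B(z):=\Phi(u_*+z)-\Phi(u_*)-\la y_*,z\ra\ge\frac\kappa2\|z\|^2$. Since $y_*=b+\Lambda Pu_*$,
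\begin{equation}\label{bregman}
E^b(u_*+z)-E^b(u_*)=B(z)-\tfrac\Lambda2|Pz|^2 .
\end{equation}
Suppose first that $\Lambda P\sK P\le\vartheta I$ for some $\vartheta\in(0,1)$. We have $B^*(\zeta)=\frac12\la\sK\zeta,\zeta\ra+o(|\zeta|^2)$. The Fenchel inequality with $\zeta=\frac\Lambda\vartheta Pz$ gives $B(z)\ge\frac\Lambda{2\vartheta}|Pz|^2-o(|Pz|^2)$. Hence, for a fixed $\vartheta'\in(\vartheta,1)$ and small $|z|$, the quantity \eqref{bregman} is at least $(1-\vartheta')B(z)$. This is the first alternative.

Otherwise, the largest eigenvalue of $\Lambda P\sK P$ exceeds $1$. Set $\sK_\alpha:=(I+\alpha\sK)^{-1}\sK$. The largest eigenvalue of $\Lambda P\sK_\alpha P$ is continuous in $\alpha\geq0$ and at most $\Lambda/\alpha$. So it equals $1$ for some $\alpha>0$, with an eigenvector $p\in PH$. Then $e:=\Lambda\sK_\alpha p$ satisfies $Pe=p$ and $(I+\alpha\sK)e=\Lambda\sK Pe$, which is \eqref{eigen}. Finally, $e\in V$ because $\sK$ maps $H$ into $V$ by \eqref{lip}.
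\end{proof}

The next estimate shows that fast motion has a definite cost.

\begin{lemma}\label{l:speed}
For an interval $I$ set $\nu_\eps(I):=\int_I(\eps|u_\eps'|^2+|\ell'|)\dd t$. Then
\[
\eps|u_\eps'(t)|\le \mathrm e^{\Lambda}\Big(\nu_\eps([t-\eps,t])^{1/2}+\nu_\eps([t-\eps,t])\Big)\qquad\text{for a.a. }t\in(\eps,T).
\]
\end{lemma}

\begin{proof}
By monotonicity of $\partial\Phi$, the increment $z=u_\eps(\cdot+\delta)-u_\eps$ satisfies $\eps|z|'\le\Lambda|z|+|\ell(\cdot+\delta)-\ell|$. We apply the Gronwall Lemma, divide by $\delta$ and let $\delta\downarrow0$. At points of differentiability $s<t\le s+\eps$ we find $\eps|u_\eps'(t)|\le \mathrm e^\Lambda\big(\eps|u_\eps'(s)|+\int_s^t|\ell'|\big)$. It remains to average over $s\in(t-\eps,t)$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{p:compact}
Let $\bar\ell\in W^{1,1}(0,T;H)$. For Lebesgue-a.e.\ $p_0\in PH$, claim {\rm(1)} of Theorem \ref{th:1} holds for the load $\ell=\bar\ell+p_0$. Moreover, along the subsequence,
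\begin{equation}\label{contconv}
u_{\eps_n}(t_n)\to u(t)\qquad\text{whenever }t_n\to t\notin J .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the critical set has finite length.}
Let $\mathfrak s(t):=t+\int_0^t|\bar\ell'|$, and write $\bar\ell=\hat\ell\circ\mathfrak s$ with $\hat\ell$ Lipschitz. The critical points of $\cE_t$ are the points $\sG((I-P)\hat\ell(\mathfrak s)+p)$, where $\mathfrak s=\mathfrak s(t)$ and $p\in PH$ solves
\[
p-\Lambda P\sG\big((I-P)\hat\ell(\mathfrak s)+p\big)-P\hat\ell(\mathfrak s)=p_0 .
\]
The left-hand side is a Lipschitz function of $(\mathfrak s,p)\in\R^{1+N}$ with values in $\R^N$. By the coarea formula, for a.e.\ $p_0$ its level set has locally finite $\Hau$-measure. Fix such a $p_0$. By \eqref{apriori}, all the $u_\eps$ take values in a compact set $K\subset H$. In view of \eqref{lip},
\[
\mathbf C:=\{(\mathfrak s(t),v):\ v\in K\text{ is critical for }\cE_t\}\qquad\text{fulfills}\qquad \Hau(\mathbf C)<\infty .
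\]
A connected set with more than one point has positive $\Hau$-measure. Hence the fiber of $\mathbf C$ at $t$ is totally disconnected, except for countably many $t$.

\smallskip\noindent\textbf{Step 2: compactness.}
Write $u_n:=u_{\eps_n}$. Along a subsequence, the measures $\eps_n|u_n'|^2\Leb$ converge weakly to some $\mu$. We may also assume that the graphs of $u_n$ converge in the Hausdorff distance to a compact set $\Gamma\subset[0,T]\times K$. Let $J$ consist of $0$, the atoms of $\mu$, and the exceptional times of Step 1. For $t\notin J$, Lemma \ref{l:speed} gives
\begin{equation}\label{slow}
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \operatorname*{ess\,sup}_{|t'-t|<\delta}\eps_n|u_n'(t')|=0 .
\end{equation}
By \eqref{dual} and \eqref{lip}, every point $v$ of the fiber $\Gamma_t$ then solves $v=\sG(\ell(t)+\Lambda Pv)$, i.e., it is critical.

The fiber $\Gamma_t$ is also connected. Indeed, any two of its points are limits of $u_n(t_n)$ and $u_n(t_n')$ with $t_n,t_n'\to t$. The arcs of $u_n$ between these times subconverge to a connected subset of $\Gamma_t$. Therefore $\Gamma_t$ is a single point $u(t)$, and \eqref{contconv} follows. A diagonal argument gives convergence on $J$ as well. The graph of $u$ lies in $\Gamma$, so $u$ is continuous at every $t\notin J$.

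By \eqref{slow}, the dual variables are bounded near $t\notin J$. The subgradient inequality, extended to the time $t$ by continuity, gives $\Phi(u_n(t))\le\Phi(u(t))+C|u_n(t)-u(t)|$. With lower semicontinuity we obtain $E(u_n(t))\to E(u(t))$. Thus \eqref{balance} follows from \eqref{enid}.

\smallskip\noindent\textbf{Step 3: $\mu$ is concentrated on $J$.}
Let $s<t$ lie outside $J$. Since $u(s)$ is critical, $\cE_s(u(t))\ge\cE_s(u(s))-\frac\Lambda2|u(t)-u(s)|^2$. Hence \eqref{balance} yields
\begin{equation}\label{mu}
\mu([s,t])\le\tfrac\Lambda2|u(t)-u(s)|^2+\int_s^t\la\ell'(r),u(t)-u(r)\ra\dd r .
\end{equation}
Given $\eta>0$, cover $[0,T]\setminus J$ by countably many disjoint intervals $I_m$, on each of which the oscillation of $u$ is at most $\eta$. By \eqref{mu}, for every $Z\subset\R\times H$ the set $\{t\in I_m\setminus J:(\mathfrak s(t),u(t))\in Z\}$ has outer $\mu$-measure at most $(1+\Lambda)\eta\operatorname{diam}Z$. The definition of $\Hau$ then gives
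\[
\mu(I_m\setminus J)\le(1+\Lambda)\,\eta\,\Hau\big(\mathbf C\cap(\mathfrak s(I_m)\times K)\big).
\]
We sum over $m$ and let $\eta\downarrow0$.
\end{proof}

\section{Behavior near an unstable critical point}\label{s:4}

Let the load be perturbed by one of the bumps in \eqref{xi}. If the solution moves slowly \emph{whatever the direction of the bump}, then it must be close to a local minimizer.

\begin{proposition}\label{p:key}
Assume either {\rm(a)} or {\rm(b)} of Theorem \ref{th:1}. For every regular $b$ and every $M\ge1$ there exists $k\in\N$ with the following property.

Let $j\ge\max\{k,j_0\}$, $2^{-j-1}<\eps\le2^{-j}$ and $W:=[\tau-d_j/4,\tau+d_j/4]$. Let $\bar\ell\in W^{1,1}(W;H)$ satisfy $|\bar\ell(t)-b|\le M|t-\tau|$. For $\sv\in\mathcal V$, let $u^\sv$ solve
\[
\eps u'+\partial E(u)\ni\bar\ell(t)+a_j\sv\,\varphi(2^j(t-\tau))\qquad\text{in }W,
\]
with an initial value independent of $\sv$. Suppose that
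\begin{equation}\label{quiet}
|u^\sv|\le M\quad\text{and}\quad\eps|(u^\sv)'|\le1/k\qquad\text{a.e.\ in $W$, for all }\sv\in\mathcal V .
\end{equation}
Then the common value $u^\sv(\tau)$ is within distance $\sqrt\eps$ of a $(1/k)$-stable point of $E^b$.
\end{proposition}

\begin{proof}
We use the fast time $s:=(t-\tau)/\eps\in[-S,S]$, where $S:=d_j/(4\eps)\ge c\,2^{3j/4}$. A dot denotes $\mathrm d/\mathrm ds$. We shall choose first a small $\omega>0$ and then a large $k$. All constants depend on $b$ and $M$, but not on $\omega$ or $k$. Write the load of $u^\sv$ as $b+g$, so that $|g(s)|\le(M+1)\eps|s|\le(M+1)d_j$.

\smallskip\noindent\textbf{Step 1: localization.}
By \eqref{quiet}, the dual variable $y$ of $u^\sv$ stays in a fixed closed ball, and $\sF(y)-b=g-\dot u^\sv$ is uniformly small for large $k$. The map $\sF$ is proper on that ball, since $P$ has finite rank. As $b$ is regular, the points of $\sF^{-1}(b)$ are isolated, so only finitely many lie in the ball. Hence $y(s)$ is, for a.a.\ $s$, as close as we wish to this finite set.

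Distinct points of $\sF^{-1}(b)$ have distinct images under $\sG$, and $u^\sv=\sG(y)$ is continuous. Therefore $y(s)$ stays close to a single point $y_*$. This point does not depend on $\sv$, because the $u^\sv$ coincide for $s\le0$. Set
\[
u_*:=\sG(y_*),\quad \sK:=\mathrm D\sG(y_*),\quad z:=u^\sv-u_*,\quad\zeta:=y-y_*,\quad\rho:=z-\sK\zeta .
\]
For large $k$ we then have, for a.a.\ $s$,
\begin{equation}\label{lin}
\dot z+\zeta-\Lambda Pz=g,\qquad |\rho|\le\omega|\zeta| .
\end{equation}

\smallskip\noindent\textbf{Step 2: the distance from $u_*$ is of order $\eps$.}
From \eqref{lin} we get $(I-\Lambda P\sK)\zeta=g-\dot z+\Lambda P\rho$. For small $\omega$ this gives
\begin{equation}\label{err}
|z|+|\zeta|\le C(|\dot z|+|g|).
\end{equation}
Let $\mathcal H:=E^b(u^\sv)-E^b(u_*)$. By \eqref{bregman} and $0\le B(z)\le\la\zeta,z\ra$, we have $|\mathcal H|\le C(|\dot z|^2+|g|^2)$ a.e. In particular the continuous function $\mathcal H$ is bounded by a constant. The chain rule gives
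\[
\dot{\mathcal H}=\la g-\dot z,\dot z\ra\le\tfrac12|g|^2-\tfrac12|\dot z|^2 .
\]
We multiply by $\mathrm e^{-\beta|s|}$ and integrate by parts over $[-S,S]$:
\[
\int \mathrm e^{-\beta|s|}|\dot z|^2\le\int \mathrm e^{-\beta|s|}|g|^2+C\beta\int \mathrm e^{-\beta|s|}(|\dot z|^2+|g|^2)+C\mathrm e^{-\beta S}.
\]
For a small fixed $\beta>0$ the term with $\dot z$ on the right is absorbed. With \eqref{err} we conclude that, for large $k$,
\begin{equation}\label{weighted}
\int_{-S}^S \mathrm e^{-\beta|s|}\big(|\dot z|^2+|z|^2+|\zeta|^2\big)\dd s\le C\eps^2 .
\end{equation}
In particular $|z(0)|\le C\eps\le\sqrt\eps$. If the first alternative of Lemma \ref{l:dichotomy} holds at $y_*$, the proof is complete.

Otherwise, let $\alpha,e,\tilde e$ be as in \eqref{eigen}; we may assume $\beta\le\alpha$. Choose $\sv\in\mathcal V$ with $\la e,\sv\ra>0$. The loads of $u^\sv$ and $u^{-\sv}$ differ by $\hat g(s):=2a_j\sv\,\varphi(2^j\eps s)$. This function is supported in $[0,2]$, and
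\begin{equation}\label{kick}
\int_0^S \mathrm e^{-\alpha s}\la e,\hat g\ra\dd s\ge c\,a_j .
\end{equation}
We show that \eqref{kick} is impossible.

\smallskip\noindent\textbf{Step 3: case (a).}
By symmetry of $\sK$, we have $\la e,\zeta\ra=\la\tilde e,\sK\zeta\ra=\la\tilde e,z-\rho\ra$. Testing \eqref{lin} with $e$ thus gives
\[
\frac{\mathrm d}{\mathrm ds}\la e,z\ra=\alpha\la e,z\ra+\la e,g\ra+\la\tilde e,\rho\ra .
\]
We multiply by $\mathrm e^{-\alpha s}$ and integrate over $[0,S]$. Using $|\rho|\le\omega|\zeta|$ and \eqref{weighted}, we obtain
\[
\Big|\la e,z(0)\ra+\int_0^S \mathrm e^{-\alpha s}\la e,g\ra\dd s\Big|\le C\omega\eps+C\mathrm e^{-\alpha S}.
\]
This holds for both $u^\sv$ and $u^{-\sv}$, with the same $z(0)$. Subtracting, we find that the integral in \eqref{kick} is at most $C\omega\eps+C\mathrm e^{-\alpha S}$. Since $a_j\ge\eps$, this is a contradiction for small $\omega$ and large $k$.

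\smallskip\noindent\textbf{Step 4: case (b).}
Let $A:=\mathrm D^2E(u_*):V\to V^*$. Then $\sK=(A+\Lambda P)^{-1}$ on $H$. So $A$ has trivial kernel, because $b$ is regular, and $Ae=-\alpha e$. By \eqref{lip} and Step 1, both $u^{\pm\sv}$ stay as close as we wish to $u_*$ in $V$. For large $k$, their difference $\hat z:=u^\sv-u^{-\sv}$ therefore satisfies
\begin{equation}\label{diff}
\dot{\hat z}+A\hat z=\hat g+\hat\rho,\qquad\|\hat\rho\|_{V^*}\le\omega\|\hat z\|,\qquad\hat z(0)=0 .
\end{equation}
Let $\Pi_\pm$ be the projections onto the positive and negative spectral subspaces of $A$. This operator has compact resolvent and form domain $V$, so $\la A\hat z,\Pi_+\hat z-\Pi_-\hat z\ra\ge c\|\hat z\|^2$. We test \eqref{diff} with $\Pi_+\hat z-\Pi_-\hat z$. For small $\omega$, the function $Q:=|\Pi_+\hat z|^2-|\Pi_-\hat z|^2$ then fulfills
\[
\dot Q+c\|\hat z\|^2\le C|\hat g|^2,\qquad |Q|\le C\|\hat z\|^2,\qquad Q(0)=0 .
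\]
We multiply by $\mathrm e^{-\beta s}$, with a small fixed $\beta\le\alpha$, and integrate:
\[
\int_0^S \mathrm e^{-\beta s}\|\hat z\|^2\dd s\le Ca_j^2+C\mathrm e^{-\beta S}\le Ca_j^2 .
\]
The last inequality holds because $S\ge c\,2^{3j/4}$ and $a_j=2^{-j^2}$. Finally, we test \eqref{diff} with $\mathrm e^{-\alpha s}e$. This shows that the integral in \eqref{kick} is at most $C\omega a_j+C\mathrm e^{-\alpha S}$, again a contradiction.
\end{proof}

\section{Proof of the main results}\label{s:5}

\subsection{Proof of Theorem \ref{th:1}}
Claim (1) follows from Proposition \ref{p:compact}, applied conditionally on all the random variables except $Ph$. We turn to (2) and (3).

\smallskip\noindent\textbf{Step 1: good times.}
For $M,k\in\N$, let $\mathcal R_{M,k}$ be the set of those $b\in H$ for which the property stated in Proposition \ref{p:key} holds with these $M$ and $k$. Its complement is the projection of a Borel subset of a Polish space, so it is universally measurable. Put $\ell^j:=\ell-\xi_j$ and
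\begin{align*}
Z_{M,k}&:=\{t:\ \ell(t)\in\mathcal R_{M,k},\ \ |\ell(t')-\ell(t)|\le(M-1)|t'-t|\ \text{ for all }t'\},\\
Z^j_{M,k}&:=\{t:\ \ell^j(t)\in\mathcal R_{M,k},\ \ |\ell^j(t')-\ell^j(t)|\le M|t'-t|\ \text{ for all }t'\}.
\end{align*}
By Lemma \ref{l:regular} and Fubini's Theorem, almost surely $\ell(t)$ is regular for a.a.\ $t$. Moreover, $\ell$ is differentiable a.e. By Proposition \ref{p:key}, almost surely
\begin{equation}\label{full}
\text{for every $M_0$, the sets $Z_{M,k}$ with $M\ge M_0$, $k\in\N$, cover almost all of }[0,T].
\end{equation}
Since $\xi_j$ is $1$-Lipschitz, $Z_{M,k}\setminus Z^j_{M,k}$ lies in the support of $\xi_j$, whose measure tends to $0$.

Let $I\subset[0,T]$ be an interval with rational endpoints or ending at $T$, and let $\Theta_j$ be the union of the middle thirds of the cells. The times $\tau_{ji}$, $1\le i\le n_j$, are independent of each other and of $\ell^j$. Given $\ell^j$, the fraction of them that fall in $Z^j_{M,k}\cap I$ has mean $\frac3T\Leb(Z^j_{M,k}\cap I\cap\Theta_j)$. By Hoeffding's inequality, it differs from its mean by more than $n_j^{-1/4}$ with probability at most $2\exp(-2n_j^{1/2})$. The indicator functions of $\Theta_j$ converge weakly$^*$ to $\frac13$. By the Borel--Cantelli Lemma, almost surely, for all $M$, $k$ and $I$,
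\begin{equation}\label{sample}
\liminf_{j\to\infty}\frac1{n_j}\#\{i:\ \tau_{ji}\in Z^j_{M,k}\cap I\}\ge\frac1T\Leb(Z_{M,k}\cap I).
\end{equation}

\smallskip\noindent\textbf{Step 2: few good times are unstable.}
By \eqref{apriori}, there is a continuous function $M_0$ such that $\sup|u_\eps|$ and $\nu_\eps([0,T])$ are at most $M_0(|h|)$, for all $\eps$ and all values of the $\tau_{ji}$ and $\sv_{ji}$. Let $\Omega_M$ be the event $\{M_0(|h|)\le M\}$.

Fix $M$, $k$ and $\eps\in(2^{-j-1},2^{-j}]$, with $j\ge\max\{k,j_0\}$. We call an index $i\le n_j$
\begin{itemize}
\item \emph{exposed}, if $\tau_{ji}\in Z^j_{M,k}$ and $u_\eps(\tau_{ji})$ is not within distance $\sqrt\eps$ of any $(1/k)$-stable point of $\cE_{\tau_{ji}}$;
\item \emph{fast}, if $\eps|u_\eps'|>1/k$ on a subset of positive measure of $[\tau_{ji}-d_j/4,\tau_{ji}+d_j/4]$.
\end{itemize}
The latter window, extended by $\eps$ to the left, lies in the $i$-th cell. By Lemma \ref{l:speed}, the cell of a fast index has $\nu_\eps$-measure at least some $c(k)>0$. On $\Omega_M$ there are thus at most $m_0:=M/c(k)$ fast indices.

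Let $\mathcal F_i$ be the $\sigma$-algebra generated by all the random variables except $\sv_{j,i+1},\dots,\sv_{jn_j}$. By causality, and since $\xi_j(\tau_{ji})=0$, the event ``$i$ is exposed'' belongs to $\mathcal F_{i-1}$. The event ``$i$ is fast'' belongs to $\mathcal F_i$. Suppose that $\Omega_M$ holds and that $i$ is exposed. We apply Proposition \ref{p:key} with $\bar\ell=\ell^j$, $\tau=\tau_{ji}$ and $b=\ell^j(\tau_{ji})$. It shows that at least one of the $2N$ values of $\sv_{ji}$ makes $i$ fast.

Let $X_i$ be the number of exposed indices up to $i$, and $Y_i$ the number of those that are also fast. With $\varsigma:=1-\frac1{4N}$, the process $1_{\Omega_M}2^{-Y_i}\varsigma^{-X_i}$ is then a supermartingale. Since $Y_i\le m_0$ on $\Omega_M$, we deduce
\begin{equation}\label{tail}
\PP\big(\Omega_M\text{ holds and more than $\sqrt{n_j}$ indices are exposed}\big)\le2^{m_0}\varsigma^{\sqrt{n_j}} .
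\end{equation}

\smallskip\noindent\textbf{Step 3: the set $\cN$.}
As $\sqrt{n_j}\ge(2\eps)^{-1/8}$, the right-hand side of \eqref{tail} is $o(\exp(-\eps^{-1/10}))$ for fixed $M$ and $k$. We can therefore choose a monotone, integer-valued $q(\eps)\ge0$, tending to $\infty$ as $\eps\downarrow0$, such that the union of the events in \eqref{tail} over $M,k\le q(\eps)$ has probability at most $\exp(-\eps^{-1/10})$. We declare that $\eps\in\cN$ when this union occurs. By Fubini's Theorem, $\int_\cN\exp(\eps^{-1/10})\dd\eps$ has expectation at most $1$. It is thus almost surely finite, which gives (3).

\smallskip\noindent\textbf{Step 4: conclusion.}
Fix a realization for which \eqref{full}, \eqref{sample} and Proposition \ref{p:compact} hold. Let $u$ be a limit along a sequence $\eps_n\notin\cN$. Passing to a subsequence, we may assume \eqref{contconv}.

Fix $M\ge M_0(|h|)$ and $k$, and let $t\in(0,T)\setminus J$ be a density point of $Z_{M,k}$. Let $I$ be a rational interval with $t$ in its interior, and let $j=j(n)$ correspond to $\eps_n$. By \eqref{sample}, for large $n$ more than $\sqrt{n_j}$ of the $\tau_{ji}$ lie in $Z^j_{M,k}\cap I$. Since $\eps_n\notin\cN$, one of these indices is not exposed.

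Letting $I$ shrink, we find times $t_n\to t$ and $(1/k)$-stable points $v_n$ of $\cE_{t_n}$ with $|v_n-u_{\eps_n}(t_n)|\le\sqrt{\eps_n}$. By \eqref{contconv}, $v_n\to u(t)$. Hence $u(t)$ is $(1/k)$-stable for $\cE_t$. In view of \eqref{full}, this proves (2). \qed

\subsection{Proof of Theorem \ref{th:2}}
We build a channel that leads from a fold to a degenerate saddle with two unstable directions, for all small transversal loads at once. The solution leaves the saddle in the direction that has grown more. The two growth rates are exchanged infinitely often along the channel, so the outcome depends on how far the solution travels, and hence on $\eps$.

Let $\be_0,\be_1,\be_2$ be the canonical basis, and write $\ell=\lambda\be_0+\theta_1\be_1+\theta_2\be_2$. A dot denotes the derivative in the fast time $s=t/\eps$.

\smallskip\noindent\textbf{Step 1: a tube with two half-turns.}
Fix smooth nondecreasing functions $\bar\phi_1,\bar\phi_2$ that increase from $0$ to $\pi$ on $[\frac15,\frac25]$ and on $[\frac35,\frac45]$, respectively. For a large $L$, set $\phi_i(\sigma):=\bar\phi_i(\sigma/L)$ and $N_i:=\sin\phi_i\,\be_0+\cos\phi_i\,\be_i$. Define the curve $\gamma$ by
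\[
\gamma'=\cos\phi_1\,\be_0-\sin\phi_1\,\be_1\ \text{ for }\sigma\le L/2,\qquad
\gamma'=-\cos\phi_2\,\be_0+\sin\phi_2\,\be_2\ \text{ for }\sigma\ge L/2 .
\]
It is the dilation by $L$ of a fixed embedded curve. The frame $(\gamma',N_1,N_2)$ is orthonormal, with $N_1'=\phi_1'\gamma'$ and $N_2'=-\phi_2'\gamma'$. For large $L$, the formula $u=\gamma(\sigma)+n_1N_1+n_2N_2$ defines coordinates on $\{-2<\sigma<L+4,\ |n|<4\}$. In them the metric is $\varkappa^2\mathrm d\sigma^2+|\mathrm dn|^2$, with $\varkappa\in[\frac12,2]$. Set
\[
\cT_1:=\{-1\le\sigma\le L,\ |n|\le1\},\qquad\cT_2:=\{L\le\sigma\le L+3,\ |n|\le3\}.
\]
Let $w$ be a smooth function such that $v:=-w'$ equals $\sigma^2$ on $[-1,1]$ and satisfies $1\le v\le2$ on $[1,L]$. It will be specified for $\sigma>L$ in Step 3. On $\cT_1$ we define
\[
E:=w(\sigma)+\tfrac12\big(n_1^2\cos\phi_1+n_2^2\cos\phi_2\big).
\]
Since $\ell\cdot N_i=\lambda\sin\phi_i+\theta_i\cos\phi_i$, the deviations $z_i:=n_i-\theta_i$ obey
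\begin{equation}\label{z1}
\dot z_i=-z_i\cos\phi_i+\lambda\sin\phi_i-\eps\theta_i'\qquad\text{in }\cT_1 .
\end{equation}
Moreover,
\[
\dot\sigma=\varkappa^{-2}\Big(v+\tfrac12\sum_in_i^2\phi_i'\sin\phi_i\Big)+\varkappa^{-1}\ell\cdot\gamma' .
\]
Thus $\dot\sigma=\sigma^2+\lambda$ on $[-1,1]$. On $[1,L]$ we have $\frac18\le\dot\sigma\le C$, provided $|\ell|\le\frac1{16}$.

\smallskip\noindent\textbf{Step 2: two wells.}
Let $U$ be a Morse function on the disc $\{|n|\le3\}$ with the following properties. It equals $-\frac12|n|^2$ near $\{|n|\le1\}$, and $\nabla U\cdot n>0$ for $|n|=3$. It has exactly two local minimizers, whose basins of attraction contain $p_1:=(1,0)$ and $p_2:=(0,1)$, respectively. For instance, take a radial profile with a single valley at $|n|=2$. Near the valley, add a small Morse function of the angle whose only local minima are $0$ and $\pi/2$.

Then there are $\eta_1>0$ and open discs $B_1,B_2$, with disjoint closures, such that:
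\begin{itemize}
\item for $\dot n=-\nabla U(n)+g$ with $|g|\le\eta_1$, the vector field points strictly inward on the boundaries of $\{|n|\le3\}$, $B_1$ and $B_2$;
\item the solutions of this equation that start within distance $\eta_1$ of $p_i$ enter $B_i$ in bounded time;
\item for $|\theta|\le\eta_1$, all local minimizers of $U(n)+\theta\cdot n$ lie in $B_1\cup B_2$.
\end{itemize}
We now fix $\eta>0$, sufficiently small in terms of $\eta_1$ and of the objects of Step 1.

\smallskip\noindent\textbf{Step 3: the approach to the saddle.}
Divide $[L+1,L+2)$ into consecutive closed intervals $\Sigma_1,I_1,\Sigma_2,I_2,\dots$, and let $I_k^*$ be the closed middle third of $I_k$. Extend $v$ from $[-1,L]$ to a smooth function $v^0$ with $v^0(L+3)=-1$. We require $v^0\geq0$ on $[L,L+2]$, with zeros there exactly on $\bigcup_kI_k^*\cup\{L+2\}$. Take bump functions $\psi_k,\psi_k^*$ with values in $[0,1]$, where
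\begin{itemize}
\item $\psi_k=1$ on $I_k$, with support in the interior of $\Sigma_k\cup I_k\cup\Sigma_{k+1}$;
\item $\psi_k^*=1$ on $I_k^*$, with support in the interior of $I_k$.
\end{itemize}
For positive $\delta_k,\eps_k$, to be chosen so small that both series converge in $\mathrm C^\infty$, set
\[
A:=1+\sum_k(-1)^k\delta_k\psi_k,\qquad v:=v^0+\sum_k\eps_k\psi_k^* .
\]
Let $\chi_r$ be the flow on $\R$ of the vector field $-A'/A$. It preserves each $\Sigma_k$ and fixes all other points. Define
\[
\tilde E(\sigma,n_2):=w(\chi_\varrho(\sigma))-\int_0^\varrho A(\chi_r(\sigma))\dd r,\qquad\varrho:=\tfrac12n_2^2 .
\]
Outside the $\Sigma_k$ this equals $w(\sigma)-\frac12A(\sigma)n_2^2$. By the method of characteristics, $\partial_\varrho\tilde E+(A'/A)\partial_\sigma\tilde E=-A$, that is,
\begin{equation}\label{transport}
A\,\partial_{n_2}\tilde E+A'n_2\,\partial_\sigma\tilde E=-A^2n_2 .
\end{equation}

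On $\Sigma_k$, the gradient of $\tilde E$ involves only $v^0$, $\delta_{k-1}$ and $\delta_k$. As $\delta_{k-1},\delta_k\to0$, it tends uniformly to $(-v^0,-n_2)$. We can therefore choose the $\delta_k$, independently of the $\eps_k$, so that for $|n_2|\le3$
\begin{equation}\label{small}
|A-1|,\ |A'|,\ |\partial_{n_2}\tilde E+n_2|\le\eta,\qquad -\partial_\sigma\tilde E>0\ \text{ for }L\le\sigma<L+2 .
\end{equation}
Next we choose the $\eps_k$ inductively. The number
\[
S_k:=2\big/\min\{-\partial_\sigma\tilde E:\ L\le\sigma\le\min I_k,\ |n_2|\le3\}\ \ge1
\]
depends only on $\eps_1,\dots,\eps_{k-1}$. We require
\begin{equation}\label{epsk}
\eps_k<\eps_{k-1}^2,\qquad\eps_k\le\Leb(I_k)^4,\qquad\delta_k\log(1/\eps_k)\ge kS_k .
\end{equation}

On $\cT_2$ we define $E:=\tilde E(\sigma,n_2)+\frac12n_2^2+U(n)$. The two definitions of $E$ agree near $\cT_1\cap\cT_2$. So $E$ extends to a smooth function on $\R^3$, equal to $|u|^2$ outside a ball. In $\cT_2$ we have $\gamma'=\be_0$ and $N_i=-\be_i$, hence
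\begin{equation}\label{T2}
\dot\sigma=-\partial_\sigma\tilde E+\lambda,\qquad\dot n=-\nabla U(n)-\theta-(0,\partial_{n_2}\tilde E+n_2).
\end{equation}
There we set $z_1:=n_1-\theta_1$ and $z_2:=A(\sigma)n_2-\theta_2$, consistently with Step 1 at $\sigma=L$. As long as $|n|\le1$, \eqref{transport} and \eqref{T2} give the exact equations
\begin{equation}\label{z2}
\dot z_1=z_1-\eps\theta_1',\qquad\dot z_2=A(\sigma)z_2+\lambda A'(\sigma)n_2-\eps\theta_2' .
\end{equation}

\smallskip\noindent\textbf{Step 4: the jump.}
Let $\mathcal O:=\{-1<\sigma<0,\ |n|<1\}$. Let $\mathcal L$ be the open ball of radius $\eta/4$ in $\mathrm C^1$ centered at the load $\eta(t-1)\be_0$. For $\ell\in\mathcal L$, the component $\lambda$ has a single zero $t_0\in(\frac34,\frac54)$, and $\eta/2<\lambda'<2\eta$. Up to the time $t_0$ the solution stays in $\overline{\mathcal O}$. Afterwards $\sigma$ increases and reaches $1$ at a time $t_\eps$. Let $m:=\lambda(t_\eps)$, which is comparable to $t_\eps-t_0$.

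The inequality $\dot\sigma\ge\lambda$ gives $\int_{t_0}^{t_\eps}\lambda\dd t\le2\eps$. The inequality $\dot\sigma\le\sigma^2+m$ gives $t_\eps-t_0\ge c\eps/\sqrt m$. Therefore
\[
c\,\eps^{2/3}\le m\le C\eps^{1/2}.
\]
Place the origin of the fast time at $t_\eps$, so that $m\le\lambda\le m+C\eps s$ for $s\ge0$. By \eqref{z1}, $|z_i|\le C\eps$ at $s=0$. The solution then crosses the two turns and enters $\cT_2$ at a bounded fast time $s_0$. Indeed, $\sin\phi_i\ge0$ and $\dot\sigma$ is bounded above and below, so variation of constants in \eqref{z1} yields, for small $\eps$, that $|n|<1$ throughout and
\begin{equation}\label{entry}
c_0m\le z_i(s_0)\le C_0m,\qquad i=1,2 .
\end{equation}
Here $c_0,C_0>0$ depend only on Step 1, and not on $\eta$. From then on the solution stays in $\cT_2$, on whose boundary the vector field \eqref{T2} points strictly inward.

\smallskip\noindent\textbf{Step 5: the exit from the saddle.}
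Let $s_*$ be the first time after $s_0$ at which $|n|=1$. We apply variation of constants to \eqref{z2}. By \eqref{small}, the forcing terms change the effective initial values \eqref{entry} by at most $2\eta m+C\eps$. For $\eta\le c_0/8$ and small $\eps$, we obtain on $[s_0,s_*]$
\[
z_1\asymp m\,\mathrm e^{s-s_0},\qquad z_2\asymp m\exp\Big(\int_{s_0}^sA(\sigma)\dd r\Big).
\]
Here $\asymp$ means comparability up to positive constants. In particular $s_*-s_0\asymp\log(1/\eps)$.

Now let $\eps\in[\eps_k^2,\eps_k]$ with $k$ large. The coordinate $\sigma$ increases and reaches $I_k$ before the time $s_0+S_k$, which precedes $s_*$ by \eqref{epsk}. On $I_k^*$, up to the time $s_*$, its speed is $\eps_k+\lambda\le C\eps_k^{1/2}$. By \eqref{epsk}, we have $C\eps_k^{1/2}\log(1/\eps_k)<\Leb(I_k^*)$ for large $k$. So $\sigma$ does not leave $I_k$ before $s_*$. Since $A=1+(-1)^k\delta_k$ on $I_k$,
\[
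\log\frac{z_2(s_*)}{z_1(s_*)}=(-1)^k\delta_k(s_*-s_0)+O(S_k).
\]
By \eqref{epsk}, this tends to $-\infty$ along odd $k$ and to $+\infty$ along even $k$. Thus $n(s_*)$ is within distance $C\eta+o(1)\le\eta_1$ of $p_1$ for odd $k$, and of $p_2$ for even $k$; here $C$ is an absolute constant. By Step 2, $n$ enters the corresponding disc $B_i$ at a time $t_0+o(1)$ and remains there. This proves (1), with $K_i:=\{L\le\sigma\le L+3,\ n\in\overline{B_i}\}$.

\smallskip\noindent\textbf{Step 6: unstable limits.}
For small $\eps$, the component $n$ of $u_\eps(2)$ depends continuously on $\eps$. By Step 5 and connectedness, for large $k$ it lies outside $B_1\cup B_2$ for some $\tilde\eps_k\in(\eps_{k+1},\eps_k)$. The discs are positively invariant, so the same is true of $u_{\tilde\eps_k}(t)$ for all $t\in[\frac32,2]$. Hence every cluster point of $u_{\tilde\eps_k}(t)$ lies in $\cT_2$ and has $n\notin B_1\cup B_2$.

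On the other hand, $\lambda(t)>0$ for these $t$. By \eqref{small} and \eqref{T2}, every critical point of $\cE_t$ in $\cT_2$ is interior and has $\sigma>L+2$. In that region $\cE_t$ is the sum of $U(n)+\theta\cdot n$ and a function of $\sigma$. So its local minimizers have $n\in B_1\cup B_2$, and (2) follows. \qed

\section{Examples and applications}\label{s:6}

\head{Nonsmooth phase-field energies.}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Take $H=L^2(\Omega;\R^m)$, $V=H^1(\Omega;\R^m)$ or $H^1_0(\Omega;\R^m)$, and
\[
E(u)=\int_\Omega\Big(\tfrac12|\nabla u|^2+\Psi(\nabla u)+W(u)\Big)\dd x .
\]
Let $\Psi,W$ be lower semicontinuous, possibly extended-valued, and finite at $0$. Suppose that $\Psi\ge0$ is convex, that $W$ is convex up to a quadratic term, and that $W(u)\ge c|u|^2-C$. Then \eqref{E0}--\eqref{E1} hold, and Theorem \ref{th:1}(a) applies.

This covers vector-valued multi-well and logarithmic potentials, gradient constraints, and the double-obstacle energy on domains of any size and dimension. For the latter, compactness and atomic dissipation are thus restored by almost every imperfection, also in the large-domain regime singled out in \cite{ARS26}. The Cahn--Hilliard dynamics is included as well. It suffices to take for $V$ the $H^1$ functions with zero mean and for $H$ its dual, and to use $|u|_{L^2}^2\le\|u\|\,|u|$.

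\head{Smooth energies.}
Theorem \ref{th:1}(b) applies to every $E\in\mathrm C^2(\R^n)$ with Hessian bounded from below and at least quadratic growth. It also applies to the integral functionals above when $\Psi=0$ and $W\in\mathrm C^2$ has subcritical growth. In these cases stability is prevalent among $\mathrm C^\infty$ loads, with no transversality condition and no hypothesis on where the jumps land.

\begin{remark}[What remains open]
Condition \eqref{E1} excludes degenerate energies such as the total variation. For nonsmooth $E$, our imperfection is only of class $W^{1,p}$, and we do not know whether a smooth one would suffice. The energy of Theorem \ref{th:2} is flat along the channel at the saddle. It is therefore not analytic, it violates the transversality conditions, and the example does not conflict with \cite{Zanini,ARS15}. We do not know whether the whole family $(u_\eps)_\eps$ converges for every real-analytic energy and load.
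\end{remark}

\end{document}
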